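# Isotopy of links through accessible wild links

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1974 Rolfsen asked whether topologically isotopic PL links are PL isotopic. We prove that they are, in every orientable 3-manifold, if all but countably many levels of the isotopy are *accessible*. Tame links, limits of PL isotopies, and links lying on wild surfaces are accessible. Nothing is assumed about the remaining levels. In particular, a wild link is a limit of PL isotopies from at most one PL isotopy class.

The proof combines Haken finiteness with an extension theorem for unitary representations, obtained from a mod 2 degree. Isotopies with uncountably many inaccessible levels are not covered, so Rolfsen's problem in full generality remains open.

## 1. Introduction

Melikhov and Repovš [MR1], [MR2] approximated topological isotopy by $n$-quasi-isotopy, and proved that $\omega$-quasi-isotopy coincides with PL isotopy in $S^3$. A topological isotopy, however, supplies only a separate $n$-quasi-isotopy for each finite $n$. Here we work with the isotopy itself. The 3-manifold topology is in §2, the representation theory is in §3, and §4 combines them. Submanifolds are PL, while knots and links may be wild unless they are called PL.

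### 1.1. Definition

Let $M$ be an orientable 3-manifold without boundary. A *link* is a topological embedding $S^1\sqcup\dots\sqcup S^1\to M$. An *isotopy* is a homotopy $h_t$ through links, called its *levels*. PL isotopy of PL links is generated by ambient isotopy and insertion of local knots [Ro1].

A *resolution* of a knot $\mathcal K$ is a sequence of PL knots $K_i$, converging to $\mathcal K$ uniformly, such that for each open set $O\supset\mathcal K$ almost all $K_i$ are

(i) PL isotopic to each other in $O$;

(ii) isotopic to $\mathcal K$ in $O$.

A link is *accessible* if each of its components has a resolution.

### 1.2. Examples

(i) Tame links are accessible. A PL knot is resolved by the constant sequence.

(ii) Call $g_1$ a *limit of a PL isotopy* if $g_t$, $t\in[0,1]$, is an isotopy that is PL on $[0,s]$ for each $s<1$. Such a link is accessible. Examples are Milnor's wild link [Mi] and infinite connected sums, which can be wild at every point.

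(iii) A knot lying in a topologically embedded compact surface is accessible. The embedding of the surface has PL approximations [Bi], and sufficiently close PL approximations are joined by a small PL ambient isotopy [Cr]. So we are in case (ii).

(iv) An accessible link is isotopic to a PL link. Hence the links constructed in [Me1] that are not isotopic to PL links are inaccessible.

### 1.3. Results

Rolfsen [Ro2] asked: if two PL links are isotopic, are they PL isotopic?

**Theorem 1.1.** *Let $h_t$, $t\in[0,1]$, be an isotopy between PL links in an orientable 3-manifold. If $h_t$ is accessible for all but countably many $t$, then $h_0$ and $h_1$ are PL isotopic. Moreover, every $h_t$ is then accessible.*

**Corollary 1.2.** *The answer to Rolfsen's question is affirmative for isotopies with at most countably many wild levels. More generally, it is affirmative if, for all but countably many $t$, each component of $h_t$ lies in some (possibly wild) compact surface.*

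The surfaces need not depend continuously on $t$, and the exceptional times may be dense.

**Corollary 1.3.** *If two PL isotopies have the same limit, then their initial links are PL isotopic.*

### 1.4. Earlier work

Melikhov [Me2] showed that Rolfsen's question has an affirmative answer in $S^3$ if finite type invariants separate links. That conjecture is open, and Theorem 1.1 does not use it. In [Me3] he studied the companion problem, whether every knot is isotopic to the unknot, under other restrictions on the levels. Theorem 1.1 also applies in the Whitehead manifold, where $\omega$-quasi-isotopy is strictly weaker than PL isotopy [MR2; Proposition 2.3].

The simplification of nested neighborhoods in §2 follows [MR2; Lemma 2.9], which builds on arguments of Smythe and McMillan. The use of compact groups to solve equations is due to Gerstenhaber and Rothaus [GR]. Gordon [Go] and Agol [Ag] applied it to ribbon concordance, and we take from Agol the combination of real algebraic geometry with residual finiteness. Unitary representations of link groups near the trivial one were studied by Levine [Le]. The additional point in §3 is that our equations are overdetermined, since no ribbon structure is available.

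## 2. Deep neighborhoods

### 2.1. Basic observations

Let $V$ be an orientable handlebody. We embed it in $S^3$ when linking numbers are needed. A knot in $\operatorname{Int}V$ is *primitive* if its homology class belongs to a basis of $H_1(V)$. All knots in handlebodies will be primitive. A *class in $V$* is a PL isotopy class of such PL knots in $\operatorname{Int}V$. There are countably many classes.

A handlebody neighborhood $Y$ of a knot $K$ is *$n$-deep in $V$* if there are handlebodies $Y=V_1,\dots,V_n\subset\operatorname{Int}V$ such that $V_k\subset\operatorname{Int}V_{k+1}$ and the image of $H_1(V_k)\to H_1(V_{k+1})$ is generated by $[K]$. This depends only on the homotopy class of $K$ in $Y$.

**Lemma 2.1.** *Every knot $\mathcal K$ in $M$ has arbitrarily small handlebody neighborhoods in which it is primitive. If $V$ is one of them, $\mathcal K$ has an $n$-deep neighborhood in $V$ for each $n$.*

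*Proof.* The existence of handlebody neighborhoods is due to McMillan (see [Me3; §1]); here is an argument. Decompose a compact connected neighborhood into handles of index $\le2$. In a 2-handle $D^2\times I$ consider the rectangles $\alpha\times I$, where $\alpha$ runs over parallel chords. Only countably many of them contain a subarc of $\mathcal K$. Any other meets $\mathcal K$ in a compact totally disconnected set, so it contains a PL arc that misses $\mathcal K$ and joins the two faces $D^2\times\partial I$. Drilling out one such arc in each 2-handle leaves a handlebody.

The other assertions hold because $\mathcal K$ is an ANR. A small neighborhood retracts onto $\mathcal K$, and can be deformed into $\mathcal K$ within a prescribed larger one. ∎

We record some standard facts about a primitive PL knot $K$ in $V$.

**(A)** $V\setminus K$ is irreducible. If $U\subset V$ is a solid torus with $K\subset\operatorname{Int}U$, then $K$ has winding number $\pm1$ in $U$. So $H_1(\partial U)$ injects into $H_1(V\setminus K)$, and $\partial U$ is incompressible in $V\setminus K$.

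**(B)** We call $K$ a *knotted core* of a solid torus $N\subset\operatorname{Int}V$ if some meridian disk of $N$ meets $K$ transversely in one point. Equivalently, $K$ is a core of $N$ with a possibly trivial local knot inserted. Write $T=\partial N$ and $X=V\setminus\operatorname{Int}N$. Since $H_1(T)\to H_1(N\setminus K)$ is an isomorphism, $N\setminus K$ retracts onto $T$. This gives a retraction
$$r\colon V\setminus K\to X$$
which preserves the homotopy class of the meridian.

**(C)** We call $N$ *reduced in $V$* if its core has no nontrivial local knots in $V$. By prime decomposition [HM; §5], $K$ is a knotted core of a reduced $N$, and the pair $(V,N)$ is determined up to homeomorphism by the class $\mathfrak a$ of $K$. We then write $X=X_{\mathfrak a}$.

If $N$ is reduced, every annulus in $X$ bounded by two meridians of $N$ is parallel into $T$. The annulus theorem [CF], [Ja; VIII.13] replaces an essential singular annulus with embedded boundary by an essential embedded one with the same boundary. Hence the centralizer of the meridian in $\pi_1(X)$ is $\pi_1(T)$.

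**(D)** Let $K$ be a knotted core of $N$. Let $F$ be a proper orientable surface transverse to $K$, with $F\setminus K$ incompressible in $V\setminus K$. Then $N$ can be moved, keeping $K$ fixed, so that $F\cap T$ consists of meridians. To see this, shrink a once-punctured meridian disk of $N$ towards its puncture until it misses $F$, and then remove the trivial circles of $F\cap T$.

After this, each component of $F\cap X$ is incompressible in $X$. If its boundary lies in torus components of $\partial X$, it is also $\partial$-incompressible, unless it is a $\partial$-parallel annulus.

**(E)** (Haken finiteness [Ja; III.20].) For a compact orientable irreducible 3-manifold $X$ there is a number $h(X)$ such that, among any $h(X)+1$ disjoint connected orientable incompressible and $\partial$-incompressible surfaces in $X$, two are parallel.

### 2.2. Finiteness results

A class in $V$ is *plain* if, for its reduced solid torus $N$, every solid torus $U\subset\operatorname{Int}V$ with $N\subset\operatorname{Int}U$ is concentric with $N$.

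A solid torus $N\subset\operatorname{Int}H$ is a *handle* of a handlebody $H$ if $H\setminus\operatorname{Int}N$ is a collar of $\partial N$ with 1-handles attached. In that case $\pi_1(H\setminus\operatorname{Int}N)$ is the free product of $\mathbb Z^2$ and a free group.

**Theorem 2.2.** *For each plain class $\mathfrak a$ in $V$ there is an $n$ with the following property. If $Y$ is an $n$-deep neighborhood of a knot $K\in\mathfrak a$, then there is a handlebody $H\subset\operatorname{Int}V$ with $Y\subset\operatorname{Int}H$ such that $K$ is a knotted core of a handle of $H$ which is reduced in $V$.*

The number $n$ does not depend on the local knots of $K$. This uniformity is needed in §4.

**Theorem 2.3.** *Let $\mathcal K$ be a primitive knot in $V$, and $\mathfrak a$ a class in $V$. There are an open neighborhood $O\subset\operatorname{Int}V$ of $\mathcal K$ and an $\varepsilon>0$ with the following property. If $K\in\mathfrak a$ is $\varepsilon$-close to $\mathcal K$ as a map, and lies in the interior of a handlebody $V'\subset O$, then the class of $K$ in $V'$ is plain.*

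**Corollary 2.4.** *Let a resolution of a primitive knot $\mathcal K\subset\operatorname{Int}V$ be given. There are handlebodies $Y,H$ with $\mathcal K\subset\operatorname{Int}Y$, $Y\subset\operatorname{Int}H$, $H\subset\operatorname{Int}V$, and a term $K$ of the resolution, such that:*

- *$K$ is a knotted core of a handle of $H$;*
- *in $\operatorname{Int}Y$, the knot $K$ is isotopic to $\mathcal K$ and PL isotopic to almost all terms.*

*Proof.* Almost all terms have the same class in $V$. By Theorem 2.3, their common class in a small handlebody neighborhood $V'$ of $\mathcal K$ is plain. Apply Theorem 2.2 in $V'$, with $Y$ given by Lemma 2.1 and $K$ a sufficiently late term. ∎

### 2.3. Proof of the finiteness results

Both proofs produce a pair of parallel surfaces with meridional boundary. The next lemma bounds the number of their boundary curves.

**Lemma 2.5.** *Let $K$ be a knotted core of a solid torus $N\subset S^3$, and $F$ a compact connected orientable surface. Let $F\times[0,1]$ be embedded in $S^3\setminus\operatorname{Int}N$ so that it meets $N$ in $C\times[0,1]$, where $C$ consists of $s$ components of $\partial F$, each a meridian of $N$. Put $F_i=F\times\{i\}$. Suppose that $P\supset K\cup F_0$ is a compact polyhedron, disjoint from $F_1$, such that*

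*(i) each component of $C\times\{0\}$ is null-homologous in $P$;*

*(ii) each 1-cycle in $P$ is homologous in $S^3\setminus F_1$ to a multiple of $K$.*

*Then $s\le2$.*

*Proof.* Span the $2s$ meridians by disjoint disks in $N$, each meeting $K$ once. This turns $F_i$ into disjoint connected surfaces $\hat F_i$. Along $K$, the $2s$ intersection points come in adjacent pairs, with one point on each surface. So each of the $s$ arcs of $K\setminus\hat F_1$ contains at most two points of $\hat F_0$.

Suppose $s\ge3$. Then $\hat F_0$ meets at least two of these arcs. Let $\alpha$ be one of them, and let $\Delta,\Delta'$ be the disks of $\hat F_1$ through its endpoints. Intersection number mod 2 with $\Delta\cup\Delta'$ defines a double cover $\tilde\Omega$ of $\Omega=S^3\setminus F_1$. This cover is trivial over $S^3\setminus\hat F_1$, and by (ii) it is trivial over $P$. Choose a section over $P$. Let $K^0$ be the lift of $K$ in this section, and $K^1$ the other lift.

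Lift $\hat F_0$ so as to extend the section over $F_0$. The lift lies in one sheet over $S^3\setminus\hat F_1$. In that sheet, the lift of $\alpha$ belongs to one of $K^0,K^1$, and the lifts of all other arcs belong to the other. Therefore one of the lifted disks of $\hat F_0$ meets $K^1$. By (i), its boundary bounds a chain in the section over $P$, which misses $K^1$. We obtain a 2-cycle in $\tilde\Omega$ whose intersection number with $K^1$ is $\pm1$.

On the other hand, cut $\tilde\Omega$ along the lifts of the open disks of $\hat F_1$. By Mayer–Vietoris, $H_2(\tilde\Omega)$ is generated by lifts of cycles in $S^3\setminus\hat F_1$. Such a cycle has intersection number zero with each arc of $K\setminus\hat F_1$, because a path in $\hat F_1$ closes the arc to a loop in $S^3$. So its lifts have intersection number zero with $K^1$, a contradiction. ∎

*Proof of Theorem 2.2.* Put $n=3h(X_{\mathfrak a})+1$. Consider families of compact, possibly disconnected, 3-manifolds $W_1,\dots,W_n\subset\operatorname{Int}V$, with $K\subset\operatorname{Int}W_1$ and $W_k\subset\operatorname{Int}W_{k+1}$, such that

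(a) the image of $H_1(W_k)\to H_1(W_{k+1})$ is generated by $[K]$ for each $k<n$;

(b) every graph in $V\setminus W_1$ can be moved off $Y$ by an ambient isotopy fixed on $K\cup\partial V$.

The handlebodies $V_k$ form such a family. Choose a family minimizing the sum of the squares of the genera of the components of $S=\bigcup\partial W_k$ and, subject to this, the number of components.

We claim that $S$ is incompressible in $V\setminus K$. Otherwise some $\partial W_k$ has a compressing disk whose interior misses $K\cup S$.

- If the disk lies outside $W_k$, attach a 2-handle along it. Then $H_1$ of the old $W_k$ maps onto $H_1$ of the new one, so (a) persists. Clearly (b) persists.
- If the disk lies inside $W_k$, cut $W_k$ along it. Then $H_1$ of the new $W_k$ injects into $H_1$ of the old one, so (a) persists. So does (b), since a graph can be pushed off the removed 1-handle by general position.

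Both operations contradict minimality. There are no spheres in $S$ either. An innermost one bounds a ball in $V\setminus K$, which could be added to or deleted from the relevant $W_k$.

Let $N$ be a reduced solid torus with knotted core $K$. Using (D), position it so that $S\cap T$ consists of meridians and $S\cap X$ has as few components as possible. Then no component of $S\cap X$ is parallel into $T$. So all components are incompressible and $\partial$-incompressible in $X$.

Suppose that every $\partial W_k$ meets $X$. Choose a component of $\partial W_k\cap X$ for each $k=1,4,\dots,n$. By (E), two of them are parallel, say $F_0\subset\partial W_k$ and $F_1\subset\partial W_l$ with $l\ge k+3$. By (a), each $a\in H_1(F_0)$ is homologous in $W_{k+1}$ to $m(a)[K]$ for some integer $m(a)$. The Seifert form of $F_0$ is therefore
$$\theta(a,b)=\operatorname{lk}(a,b^+)=m(a)\operatorname{lk}(K,b^+),$$
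where $b^+$ is the copy of $b$ in $F_1$. It has rank at most 1. Its antisymmetrization is the intersection form, whose rank is twice the genus of $F_0$.

*Case 1: $F_0$ is closed.* Then $F_0$ is a torus and $m\ne0$, so $F_0$ does not lie in a ball in $V$. Being compressible in $V$, it bounds a solid torus $U\subset V$. Since $F_0$ is incompressible in $X$, we have $N\subset U$. As $\mathfrak a$ is plain, $F_0$ is parallel to $T$, a contradiction.

*Case 2: $F_0$ has boundary.* A boundary meridian of $F_1$ links $K$ once and bounds a disk disjoint from $F_0$. Hence $m=0$, so $\theta=0$ and $F_0$ is planar. Lemma 2.5 applies with $P=W_{k+1}$: condition (i) holds since $m=0$, and (ii) holds since $W_{k+2}$ misses $F_1$. Thus $F_0$ has at most two boundary components. It is not a disk, since a meridian links $K$. So it is an annulus, and by (C) it is parallel into $T$, again a contradiction.

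Consequently some $\partial W_k$ misses $X$. As $X$ is connected and contains $\partial V$, it follows that $W_1\subset\operatorname{Int}N$.

A Heegaard splitting of $X$ gives a graph $Q\subset X\setminus T$ such that the exterior of $Q\cup\partial V$ in $X$ is a collar of $T$ with 1-handles attached. By (b) we can move $Q$ off $Y$, carrying $N$ along. Let $H$ be the closed complement in $V$ of a small regular neighborhood of the moved $Q\cup\partial V$. Then $Y\subset\operatorname{Int}H$, and the moved $N$ is a handle of $H$. ∎

*Proof of Theorem 2.3.* By the torus decomposition, an incompressible torus in $X_{\mathfrak a}$ is isotopic to a boundary torus, a torus of the decomposition, or a vertical torus in a Seifert piece. So the submanifolds $Z\subset X_{\mathfrak a}$ bounded by $T$ and one incompressible torus fall into finitely many homeomorphism types. Fix $q$ greater than all the numbers $h(Z)$.

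Choose disjoint closed arcs $J_1,\dots,J_q\subset S^1$. Choose disjoint balls $B_j\subset\operatorname{Int}V$, each centered at a point of $\mathcal K$, with $\mathcal K^{-1}(B_j)\subset\operatorname{Int}J_j$.

The center of $B_j$ divides $\mathcal K(J_j)$ into two arcs, which meet $\partial B_j$ in disjoint compact sets. Take a subsurface of $\partial B_j$ that is a neighborhood of the first set and misses the second. Its boundary has linking number $\pm1$ with $\mathcal K$. Hence there is a disk $\Delta_j\subset\partial B_j$ whose boundary misses $\mathcal K$ and has nonzero linking number with it.

Put $O=\operatorname{Int}V\setminus\bigcup\partial\Delta_j$. Take $\varepsilon$ so small that each knot $K$ which is $\varepsilon$-close to $\mathcal K$ satisfies $K^{-1}(B_j)\subset J_j$ and $\operatorname{lk}(K,\partial\Delta_j)\ne0$.

Let $K$ and $V'$ be as in the statement. Let $K$ be a knotted core of $N$, reduced in $V'$, and let $K_0$ be the core of $N$. Suppose that $N$ lies in the interior of a solid torus $U\subset\operatorname{Int}V'$ not concentric with it. Then
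$$\text{no meridian disk of $U$ meets $K_0$ in just one point.}\tag{$*$}$$
Indeed, $K_0$ would otherwise be a knotted core of $U$ with no local knot, that is, a core.

First, $N$ is reduced in $V$. Suppose a sphere cuts off a local knot of $K_0$, and choose it to meet $\partial U$ minimally. If it meets $\partial U$, some innermost disk on it has at most one point on $K_0$. By (A) and minimality it has exactly one, contradicting $(*)$. So the sphere lies in $U\subset V'$, and the local knot is trivial. It follows that $Z=U\setminus\operatorname{Int}N$ is one of the manifolds considered above, and $q>h(Z)$.

Next we find disjoint meridian disks $D_1,\dots,D_q$ of $U$ with $K^{-1}(D_j)\subset J_j$. Remove the circles of $\Delta_j\cap\partial U$ that are trivial in $\partial U$ by the usual exchanges of disks, starting with circles innermost in $\partial U$. This keeps the $\Delta_j$ disjoint and creates no intersections with $K$. Each $\Delta_j$ still meets $K$, and hence meets $\partial U$. An innermost subdisk meets $K$ by (A), so it lies in $U$ and can serve as $D_j$.

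Among all such systems $D_1,\dots,D_q$, take one meeting $K$ in the fewest points. Then each $D_j\setminus K$ is incompressible in $U\setminus K$. Position $N$ in $U$ as in (D), and let $P_j$ be the component of $D_j\cap Z$ containing $\partial D_j$. It meets $T$, because $\partial D_j$ links $K$. Having boundary on both tori of $\partial Z$, it is not a $\partial$-parallel annulus. By (E), some $P_j$ and $P_l$ with $j\ne l$ are parallel.

Apply Lemma 2.5 with $F_0=P_j$, $F_1=P_l$ and $P=D_j\cup K$. Condition (i) holds because $D_j$ is a disk. Condition (ii) holds because $H_1(P)$ is generated by $K$ and by cycles in $D_j\cup K(J_j)$, which lies in the simply connected set $U\setminus D_l$. So $P_j$ has at most two boundary components on $T$. Their number is odd by (A), so there is exactly one. Capping it off in $N$ contradicts $(*)$. ∎

## 3. Unitary representations

### 3.1. Preliminaries

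Let $K,K'$ be primitive PL knots in a handlebody $Y$, isotopic in $\operatorname{Int}Y$. Put
$$G=\pi_1(Y\setminus K),\qquad G'=\pi_1(Y\setminus K'),\qquad \Pi=\pi_1(\partial Y).$$
Let $\mu\in G$ and $\mu'\in G'$ be positively oriented meridians. We use the same letter for an element of $\Pi$ and for its images.

By Milnor's theorem [Mi], for each $q$ there is an isomorphism of lower central quotients
$$\theta_q\colon G'/\gamma_qG'\to G/\gamma_qG$$
which commutes with the maps from $\Pi$ and takes $\mu'$ to a conjugate of $\mu$.

We recall why. By Alexander duality, both knot complements include by homology equivalences into the complement of the track of the isotopy in $Y\times I$. Stallings' theorem [St] then gives $\theta_q$. For the meridians, take $q$ nested balls around a point of a level, such that in all nearby levels the part of the knot in each ball lies in a single arc within the next. Loops in the innermost ball then form a cyclic group modulo $\gamma_q$. The conjugacy class of its generator with linking number $1$ is locally constant in time.

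We also use that the fundamental group of a compact orientable 3-manifold is conjugacy separable [HWZ]. In particular it is residually finite, and hence Hopfian.

### 3.2. Extension of representations

**Proposition 3.1.** *Let $\Phi$ be the free product of $\mathbb Z^2$ and a free group of finite rank. Let $\varphi\colon G\to\Phi$ and $\sigma\colon\Phi\to\mathrm U(d)$ be homomorphisms. Then there is a homomorphism $\tau\colon G'\to\mathrm U(d)$ such that*
$$\tau|_\Pi=\sigma\varphi|_\Pi,\qquad \operatorname{tr}\tau(\mu')=\operatorname{tr}\sigma\varphi(\mu).$$

*Proof.* Let $\mathbb T\subset\mathrm U(d)$ be the group of diagonal matrices. Put $R=\mathrm U(d)\times\mathbb T^2\times\mathrm U(d)^k$, where $k$ is the rank of the free factor. This is a closed connected manifold and a real algebraic set.

For $x=(g,z_1,z_2,y_1,\dots,y_k)\in R$, let $\sigma_x$ send the generators of $\Phi$ to $gz_1g^{-1},\,gz_2g^{-1},\,y_1,\dots,y_k$. Commuting unitary matrices can be simultaneously diagonalized, so every $\sigma$ is some $\sigma_x$. At the identity $e\in R$, the representation $\sigma_e$ is trivial.

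Let $\Sigma\subset R\times\operatorname{Hom}(G',\mathrm U(d))$ consist of the pairs $(x,\tau)$ satisfying the required equations with $\sigma=\sigma_x$. It is a compact real algebraic set. We must show that the projection $\Sigma\to R$ is onto. We first show that it is bijective over a neighborhood of $e$.

*Uniqueness near $e$.* If $(e,\tau)\in\Sigma$, then $\tau(\mu')$ has trace $d$, so it is the identity. Thus $\tau$ factors through $\pi_1(Y)$. It kills $\Pi$, which maps onto $\pi_1(Y)$, so $\tau$ is trivial. By compactness, if $(x,\tau)\in\Sigma$ and $x$ is near $e$, then $\tau$ is near the trivial representation.

Since $K'$ is primitive, $H_1(\partial Y)\to H_1(G')$ is onto. Hence generators $g_1,\dots,g_p$ of $G'$ satisfy relations
$$g_i=s_i\,w_i(g_1,\dots,g_p),$$
where $s_i\in\Pi$ and $w_i$ is a product of commutators. So the matrices $u_i=\tau(g_i)$ solve the system
$$u_i\,w_i(u)^{-1}=\sigma_x\varphi(s_i),\qquad i=1,\dots,p.\tag{$**$}$$
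The left side is a self-map of $\mathrm U(d)^p$ whose differential at the identity is the identity. For $x$ near $e$, the system therefore has a unique solution $u(x)$ near the identity, and $u(x)$ is real analytic in $x$.

*Existence near $e$.* For $g\in\gamma_qG$, the function $\sigma_x\varphi(g)-1$ vanishes to order at least $q$ at $e$. This follows by induction from the inequality $\|[a,b]-1\|\le2\|a-1\|\,\|b-1\|$ for unitary matrices.

Choose $b_i\in G$ representing $\theta_q(g_i)$, and put $v_i(x)=\sigma_x\varphi(b_i)$. By §3.1, the tuple $v(x)$ satisfies the following up to errors of order at least $q$:

- the defining relations of $G'$;
- the two conditions of the proposition;
- the system $(**)$.

By the last of these and the inverse function theorem, $u(x)-v(x)$ has order at least $q$. So $u(x)$ also satisfies the relations and the two conditions up to errors of order at least $q$. Since $q$ is arbitrary and $u$ is analytic, it satisfies them exactly near $e$.

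*Surjectivity.* Let $B$ be a small open semialgebraic neighborhood of $e$ over which $\Sigma\to R$ is bijective, and hence a homeomorphism. Let $\Sigma_0\subset\Sigma$ be the Zariski closure of the preimage of $B$. Taking the Zariski closure preserves the dimension of a semialgebraic set [BCR; 2.8.2], so $\dim\Sigma_0=\dim R$.

In a semialgebraic triangulation of a compact real algebraic set, the sum of the top-dimensional simplices is a cycle mod 2 [BCR; §11.3]. The projection maps this cycle of $\Sigma_0$ to $R$ with degree 1 mod 2, as is seen over $B$. Hence $\Sigma_0\to R$ is onto. ∎

### 3.3. Comparison of isotopic knots

**Theorem 3.2.** *Let $Y,H,V$ be handlebodies with $Y\subset\operatorname{Int}H$ and $H\subset\operatorname{Int}V$. Let $K,K'$ be PL knots isotopic in $\operatorname{Int}Y$, and suppose that $K$ is a knotted core of a handle $N$ of $H$. Let $r\colon V\setminus K\to X$ be the retraction from (B), and let $\ell$ be a loop in $V\setminus\operatorname{Int}Y$.*

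*(a) If $\ell$ is null-homotopic in $V\setminus K'$, then $r(\ell)$ is null-homotopic in $X$.*

*(b) If $\ell$ is freely homotopic in $V\setminus K'$ to the meridian of $K'$, then $r(\ell)$ is freely homotopic in $X$ to the meridian of $N$.*

*Proof.* Let $\rho$ be a unitary representation of $\pi_1(X)$. The restriction of $\rho r_*$ to $\pi_1(Y\setminus K)$ factors through $\Phi=\pi_1(H\setminus\operatorname{Int}N)$. By Proposition 3.1 and van Kampen's theorem, there is a representation $\tau$ of $\pi_1(V\setminus K')$ which agrees with $\rho r_*$ on $\pi_1(V\setminus\operatorname{Int}Y)$ and satisfies $\operatorname{tr}\tau(\mu')=\operatorname{tr}\rho r_*(\mu)$.

In case (a) we get $\rho r_*(\ell)=1$ for every $\rho$. Now use residual finiteness.

In case (b) we get $\operatorname{tr}\rho r_*(\ell)=\operatorname{tr}\rho r_*(\mu)$ for every $\rho$. Characters of a finite group separate its conjugacy classes, so $r_*(\ell)$ and $r_*(\mu)$ are conjugate in every finite quotient of $\pi_1(X)$. Now use conjugacy separability. ∎

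The following is a local solution of Rolfsen's problem. It places no restriction on the levels of the isotopy.

**Theorem 3.3.** *Let $\mathfrak a,\mathfrak b$ be plain classes in $V$. There is an $n$ such that, if $K\in\mathfrak a$ and $K'\in\mathfrak b$ are isotopic in the interior of an $n$-deep handlebody $Y$, then $\mathfrak a=\mathfrak b$.*

*Proof.* Take $n$ large enough for Theorem 2.2 to apply to both classes. We obtain $H,N$ for $K$ and $H',N'$ for $K'$, with $Y$ inside both $H$ and $H'$. Let $X,X'$ be the exteriors of $N,N'$ in $V$, and put $T=\partial N$, $T'=\partial N'$.

Up to a collar, $X'$ is obtained from $V\setminus\operatorname{Int}H'$ by attaching 2-handles that miss $K'$. Their attaching curves lie outside $Y$. By Theorem 3.2(a), the restriction of $r$ to $V\setminus\operatorname{Int}H'$ extends to a map $f\colon X'\to X$. This map is the identity on $\partial V$.

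The meridian of $N'$ is homotopic in $X'$ to a curve on $\partial H'$. By Theorem 3.2(b), $f$ takes it to the conjugacy class of the meridian of $N$. By (C), $f_*\pi_1(T')$ is therefore conjugate into $\pi_1(T)$. Since $X$ is aspherical, we may assume that $f(T')\subset T$. Then $f$ has degree one, because it is the identity on $\partial V$. Hence $f_*$ is onto, and we may take $f|_{T'}$ to be a homeomorphism.

By symmetry there is an epimorphism $\pi_1(X)\to\pi_1(X')$. The Hopf property shows that $f_*$ is an isomorphism. By Waldhausen's theorem [He; 13.6], $f$ is homotopic rel boundary to a homeomorphism.

This homeomorphism preserves meridians. So it extends to a homeomorphism of $V$, fixed on $\partial V$, that takes the core of $N'$ to the core of $N$. A homeomorphism of a handlebody that is fixed on the boundary is isotopic to the identity rel boundary. Thus the cores are ambient isotopic. Their orientations agree because $K$ and $K'$ are homologous and primitive. ∎

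## 4. Rigidity of isotopies

### 4.1. Finitely many classes

Let $h_t$, $t\in[0,1]$, be an isotopy of a knot. Suppose that the set $A$ of times at which $h_t$ is accessible has countable complement. Fix a resolution of $h_t$ for each $t\in A$. For an open set $O\supset h_t$, let $[t]_O$ be the PL isotopy class in $O$ of almost all terms of this resolution. For a handlebody $V$, write $[t]_V$ for $[t]_{\operatorname{Int}V}$.

Call the isotopy *rigid* on an interval $J$ if the following holds: whenever an open set $O$ contains all levels over a subinterval $J'\subset J$, the class $[t]_O$ is constant on $A\cap J'$. Since $A$ is dense, rigidity is a local property.

We shall use the following observation.

**(F)** If the isotopy is rigid on a nondegenerate interval $J$ and $a\in\overline J$, then $h_a$ has a resolution whose class in each open $O\supset h_a$ is $[s]_O$ for all $s\in A\cap J$ sufficiently close to $a$.

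Indeed, take a decreasing basis $O_i$ of neighborhoods of $h_a$. Take times $s_i\in A\cap J$ tending to $a$ such that the levels between $s_i$ and $a$ lie in $O_i$. Then choose a sufficiently late term from the resolution of each $h_{s_i}$.

**Proposition 4.1.** *Suppose that the levels near $t_0$ are primitive knots in a handlebody $V$, and that $[t]_V$ takes only finitely many values for $t\in A$ near $t_0$. Then the isotopy is rigid near $t_0$.*

*Proof.* Apply Theorem 2.3 to $h_{t_0}$ and each of these classes, obtaining a common $O$ and $\varepsilon$. Let $J$ be an interval around $t_0$ on which the levels lie in $O$ and are $\varepsilon/2$-close to $h_{t_0}$. By Lemma 2.1, it suffices to prove that $[t]_{V'}$ is constant on $A\cap J'$ whenever $J'\subset J$ is a compact interval whose levels lie in the interior of a handlebody $V'\subset O$. All these classes $[t]_{V'}$ are plain.

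For a class $\mathfrak a$ in $V'$, let $C_{\mathfrak a}$ be the closure of $\{t\in A\cap J':[t]_{V'}=\mathfrak a\}$. We claim that these sets are pairwise disjoint.

Let $a\in C_{\mathfrak a}\cap C_{\mathfrak b}$. Take $n$ from Theorem 3.3, and let $Y$ be a neighborhood of $h_a$ that is $n$-deep in $V'$. There are times $s,s'$ with classes $\mathfrak a,\mathfrak b$, so close to $a$ that the isotopy stays in $\operatorname{Int}Y$ between $a$ and each of them. Late terms of the resolutions of $h_s$ and $h_{s'}$ are then isotopic in $\operatorname{Int}Y$. So $\mathfrak a=\mathfrak b$.

The points of $J'$ outside all $C_{\mathfrak a}$ are not in $A$, so there are only countably many. These points and the sets $C_{\mathfrak a}$ partition $J'$ into countably many closed sets. By Sierpiński's theorem [Si], such a partition of a compact interval has only one nonempty member. ∎

### 4.2. Standard knots

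A *marking* of a handlebody $H$ consists of the boundaries $c_0,\dots,c_k$ of disjoint disks that cut $H$ into a ball, with $c_0$ oriented. Cutting only along the disks bounded by $c_1,\dots,c_k$ gives a solid torus. The *standard class* in the marked $H$ is the class of its core, oriented so that its meridian is $c_0$. A knotted core of a handle of $H$ is standard for a suitable marking.

**Lemma 4.2.** *A PL knot $K\subset\operatorname{Int}H$ is standard if and only if, in $H\setminus K$, the curves $c_1,\dots,c_k$ are null-homotopic and $c_0$ is freely homotopic to the meridian of $K$.*

*Proof.* The conditions hold for the core. They survive insertion of a local knot, which can be made in a ball missing the given homotopies. They survive its removal, by the retraction in (B).

Conversely, by Dehn's lemma $c_1,\dots,c_k$ bound disjoint disks missing $K$. This disk system is isotopic rel boundary to the given one, and cuts $H$ into a solid torus $U\supset K$. The group $\pi_1(U\setminus K)$ is a free factor of $\pi_1(H\setminus K)$, so $c_0$ is homotopic to the meridian in $U\setminus K$. By the annulus theorem, $c_0$ bounds a disk in $U$ meeting $K$ once. So $K$ is a knotted core of $U$. ∎

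### 4.3. Proof of the main theorem

**Theorem 4.3.** *An isotopy of a knot with at most countably many inaccessible levels is rigid.*

*Proof.* The assertion is local, so we may assume that all levels are primitive knots in a handlebody $V$. Let $E$ be the closed set of times near which the isotopy is not rigid. Suppose $E\ne\varnothing$.

The class $[t]_V$ is constant on each interval complementary to $E$. Near an isolated point of $E$ it would take at most three values, contrary to Proposition 4.1. So $E$ is perfect, and its countable subset $E\setminus A$ is meager in it.

By Corollary 2.4, for each $t\in A$ there is a marked handlebody $H\subset\operatorname{Int}V$ such that $h_t\subset\operatorname{Int}H$ and $[t]_H$ is standard. Moving $\partial H$ slightly, we may take the marked handlebody from a fixed countable family, say those with rational vertices in a fixed triangulation.

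By Baire's theorem there are a marked $H$ and an open interval $I$ meeting $E$ such that
$$D=\{s\in A\cap E\cap I:\ h_s\subset\operatorname{Int}H\text{ and }[s]_H\text{ is standard}\}$$
is dense in $E\cap I$. Shrink $I$ around a point of $D$ so that all levels over $I$ lie in $\operatorname{Int}H$.

We claim that $[t]_H$ is standard for every $t\in A\cap I$. If $t\in E$, put $a=t$. Otherwise let $a\in E\cap I$ be an endpoint of the complementary interval containing $t$. In both cases $h_a$ has a resolution whose class in $H$ is $[t]_H$; in the second case this follows from (F).

Apply Corollary 2.4 to this resolution, with $H$ as the ambient handlebody. We obtain handlebodies $Y\subset\operatorname{Int}H'$ and $H'\subset\operatorname{Int}H$ with $h_a\subset\operatorname{Int}Y$. We also obtain a knot $K\in[t]_H$, isotopic to $h_a$ in $\operatorname{Int}Y$, which is a knotted core of a handle $N$ of $H'$.

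Choose $s\in D$ so close to $a$ that the levels between $a$ and $s$ lie in $\operatorname{Int}Y$. A late term $K'$ of the resolution of $h_s$ is standard in $H$, and is isotopic to $K$ in $\operatorname{Int}Y$.

By Lemma 4.2, the marking curves satisfy its conditions with respect to $K'$. They lie in $\partial H$, where the retraction $r$ is the identity. So by Theorem 3.2 they satisfy the same conditions with respect to the core of $N$. By Lemma 4.2 again, this core is standard, and hence so is $K$. This proves the claim.

Thus $[t]_H$ is constant on $A\cap I$. By Proposition 4.1 the isotopy is rigid on $I$, although $I$ meets $E$. This is a contradiction. ∎

*Proof of Theorem 1.1.* For each accessible level, fix resolutions of its components, using constant ones for $h_0$ and $h_1$. Late terms of these resolutions form a PL link, whose PL isotopy class in $M$ does not depend on the terms chosen.

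Given any $t_0$, choose disjoint open neighborhoods of the components of $h_{t_0}$. They contain the corresponding components of all nearby levels. By Theorem 4.3, the class of each component in its own neighborhood is constant for accessible times near $t_0$. Hence so is the class of the whole link. Since the accessible times are dense, this class is the same at all of them, and in particular at $0$ and $1$.

Finally, (F) provides resolutions for the components of every level. ∎

Corollary 1.2 follows from Examples (i) and (iii). Corollary 1.3 follows by joining the two isotopies at their common limit.

**Remarks.** (i) Proposition 3.1 uses the isotopy only through nilpotent quotients, which are invariants of topological $I$-equivalence. Yet $I$-equivalence does not imply PL isotopy, as the Hopf and Mazur links show [MR1; §2.2]. The decisive use of the isotopy is that over a short time interval it stays in an arbitrarily deep neighborhood.

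(ii) The depth required in Theorem 3.3 depends on the two classes, and an inaccessible level comes with no class. Sierpiński's and Baire's theorems allow countably many such levels to be ignored, but no more. What remains of Rolfsen's problem is the case of isotopies with uncountably many inaccessible levels.
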